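\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,dsfont,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \emph{#2}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Ole\u{\i}nik estimates beyond the exponential kernel]{Ole\u{\i}nik estimates for nonlocal conservation laws: \\ all uniformly concave fluxes and compactly supported kernels}
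\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlocal conservation laws, traffic flow, Ole\u{\i}nik condition, semiconvexity, nonlocal-to-local limit.}

\begin{abstract}
We prove that the nonlocal term $W_\eps$ of the traffic model $\pt\rho_\eps+\px(V(W_\eps)\rho_\eps)=0$ satisfies $\px W_\eps\ge -C/t$, uniformly in the kernel scale $\eps$, for bounded data that may contain vacuum. For the exponential kernel, and for a class of compactly supported kernels containing all the convex Lipschitz ones, this holds if and only if $V$ is uniformly decreasing and the local flux is uniformly concave. If $V$ is also concave, it holds for every nonincreasing, compactly supported Lipschitz kernel whose derivative has bounded variation. It fails for every kernel with a jump at positive distance, including the piecewise constant one.
\end{abstract}

\maketitle

\section{Introduction}

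This paper concerns the nonlocal traffic model
\begin{equation}\label{eq:cl}
\begin{cases}
\pt\rho_\eps+\px\big(V(W_\eps)\rho_\eps\big)=0, & (t,x)\in(0,\infty)\times\R,\\
\rho_\eps(0,x)=\rho_0(x), & x\in\R,
\end{cases}
\end{equation}
in which the velocity $V$ is a nonincreasing function of the downstream average
\begin{equation}\label{eq:W}
W_\eps(t,x):=\int_0^\infty\gamma(s)\rho_\eps(t,x+\eps s)\dd s .
\end{equation}
A \emph{kernel} is a nonincreasing, right-continuous function $\gamma:[0,\infty)\to[0,\infty)$ with integral one. The local counterpart of \eqref{eq:cl} is
\begin{equation}\label{eq:local}
\pt\rho+\px f(\rho)=0,\qquad \rho(0,\cdot)=\rho_0,\qquad f(\xi):=\xi V(\xi).
\end{equation}
When $f$ is uniformly concave, entropy solutions of \eqref{eq:local} obey Ole\u{\i}nik's inequality $\px\rho\ge-C/t$ \cite{Ol}. We ask for which $V$ and $\gamma$ one has
\begin{equation}\label{eq:ol}
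\frac{W_\eps(t,x)-W_\eps(t,y)}{x-y}\ge-\frac Ct\qquad\text{for all $\eps>0$, $t>0$ and $x\ne y$,}
\end{equation}
with a constant that depends on $\rho_0$ only through its range.

The closest earlier work is by Coclite, Colombo, Crippa, De Nitti, Keimer, Marconi, Pflug and Spinolo \cite{source}. For $\gamma(s)=e^{-s}$, they proved \eqref{eq:ol} when $V$ is affine (see also \cite{nwave}), and when $0\le V'+\xi V''\le\kappa_1<\kappa_2\le -V'$. Under other structural conditions they bounded $V'(W_\eps)W_\eps\px W_\eps$ from above. They left general velocities and general kernels as open problems, and their simulations suggested that \eqref{eq:ol} also holds for the piecewise constant kernel. Related estimates, again for the exponential kernel, were later found for a second-order traffic model \cite[Proposition 3.1]{MS} and for $p$-norm averages \cite[Lemma 3.20]{CKP}. For other kernels, the only estimate of this type that we know is \cite[Theorem 3]{CCMS21}. It requires a datum that is already one-sided Lipschitz and bounded away from zero.

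More is known about the limit $\eps\to0$. For data of bounded variation, $W_\eps$ converges strongly when the kernel is exponential \cite{CCDKP} or convex \cite{CCMS23}; see \cite{DH} for $\rho_\eps$. For data in $L^1\cap L^\infty$, compensated compactness handles strictly monotone kernels and, for affine $V$, the piecewise constant kernel \cite{CDH}. Keimer and Pflug \cite{KP} obtained weak-$*$ convergence for all kernels by passing to the primitive of the density. These results do not give a regularizing estimate at fixed $\eps$.

We address both open problems of \cite{source}. For the exponential kernel, a weighted form of their Riccati argument reaches the optimal class of velocities. For compactly supported kernels, we first show that the primitive of $\rho_\eps$ is semiconvex up to an error $C\eps^2/t$. We then recover the pointwise bound along characteristics. The first step adapts the concavity maximum principle and the convex envelope method \cite{Kor,ALL}, together with concave penalizations in the spirit of \cite{IL}.

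\subsection{Outline}
Section \ref{sec:main} states the results. The estimates are proved in Section \ref{sec:proof} and applied to the singular limit in Section \ref{sec:limit}. Section \ref{sec:sharp} proves the negative results, and Section \ref{sec:open} lists the cases we do not settle.

\section{Main results}\label{sec:main}

Fix $I=[\rho_{\min},\rho_{\max}]$ with $0\le\rho_{\min}<\rho_{\max}$. Throughout, $\rho_0\in L^\infty(\R;I)$, and $V\in W^{2,\infty}(I)$ is nonincreasing. Our assumption on the velocity is that, for some $\kappa>0$,
\begin{equation}\label{ass:V}
V'\le-\kappa\quad\text{and}\quad f''\le-\kappa\qquad\text{a.e. on }I.
\end{equation}

\begin{theorem}[Ole\u{\i}nik inequality for the exponential kernel]\label{th:exp}
Let $\gamma(s)=e^{-s}$, assume \eqref{ass:V}, and set $a:=\|(V'')^+\|_{L^\infty(I)}/\kappa$. Then, for all $\eps,t>0$,
\[
\px W_\eps(t,\cdot)\ge-\frac{1+aW_\eps(t,\cdot)}{\kappa t}\qquad\text{a.e. on }\R .
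\]
\end{theorem}

\begin{theorem}[Ole\u{\i}nik inequality for compactly supported kernels]\label{th:main}
Assume \eqref{ass:V}. Let $\gamma$ be a kernel that is Lipschitz continuous on $[0,\infty)$, with $\supp\gamma=[0,1]$ and $\gamma'\in\mathrm{BV}(0,\infty)$. Suppose that one of the following holds:
\begin{align}
&V\text{ is concave on }I;\label{ass:conc}\\
&\gamma\le-D\gamma'\text{ a.e., for some }D>0.\label{ass:D}
\end{align}
Then \eqref{eq:ol} holds with $C$ depending only on $V$, $\gamma$ and $I$.
\end{theorem}

Neither \eqref{ass:V} nor the continuity of the kernel can be dropped.

\begin{proposition}[Necessity of the assumption on the velocity]\label{pr:nec}
Let $\gamma$ be any kernel. If \eqref{eq:ol} holds for $\rho_0=\rho_{\max}\mathds 1_{(-\infty,0)}+\rho_{\min}\mathds 1_{(0,\infty)}$, then \eqref{ass:V} holds for some $\kappa>0$.
\end{proposition}

\begin{theorem}[Failure for discontinuous kernels]\label{th:jump}
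Let $\rho_{\min}=0$, let $V$ be strictly decreasing, and let $\gamma$ be a kernel with a jump at some $s_0>0$. There is $c>0$ with the following property. For every $\eps>0$ and $0<t_1<t_2$, there is a piecewise constant datum with at most three jumps such that $\px W_\eps<-c/\eps$ on a subset of $(t_1,t_2)\times\R$ of positive measure.
\end{theorem}

\begin{remark}[Velocities and kernels covered]\leavevmode
\begin{enumerate}
\item The hypotheses of \cite[Theorem 2.1]{source} imply \eqref{ass:V}, and so do those of \cite[Theorem 2.3]{source} when $V'<0$. Condition \eqref{ass:V} also allows the Underwood velocity $v_0e^{-\xi/\rho_{\max}}$ with vacuum, and $v_0(1-(\xi/\rho_{\max})^n)$ with any $\rho_{\min}>0$. For these two models, \cite{source} requires a lower bound on $\rho_{\min}/\rho_{\max}$.
\item Condition \eqref{ass:D} comes from \cite{CCMS21}. Every convex Lipschitz kernel with support $[0,1]$, such as $2(1-s)^+$, satisfies it with $D=1$.
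\item Let $V$ be concave on $I=[0,\rho_{\max}]$ with $V'(0)<0$, as in the Greenshields model. Among piecewise $C^2$ kernels with compact support, \eqref{eq:ol} then holds if and only if $\gamma$ is continuous on $(0,\infty)$. For instance, it holds for $\frac32(1-s^2)^+$ and fails for $\mathds 1_{[0,1)}$.
\end{enumerate}
\end{remark}

The weak limit of $\rho_\eps$ is known from \cite{KP}. Our estimates give strong convergence of the density itself at every time.

\begin{corollary}[Nonlocal-to-local limit]\label{cor:limit}
In the setting of Theorem \ref{th:exp} or \ref{th:main}, let $\rho$ be the entropy solution of \eqref{eq:local}. For every $t>0$, both $\rho_\eps(t,\cdot)$ and $W_\eps(t,\cdot)$ tend to $\rho(t,\cdot)$ in $L^1_\loc(\R)$ as $\eps\to0$.
\end{corollary}

We use the following facts from \cite[Proposition 2.1, Corollary 2.2 and Theorem 1.2]{CCMS23}. For the two-sided maximum principle, see \cite[Theorem 2.2]{KP}.

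\begin{theorem}[Well-posedness and entropy admissibility]\label{th:wp}
For every kernel, \eqref{eq:cl} has a unique bounded weak solution. It belongs to $C([0,\infty);L^1_\loc(\R))$ and takes values in $I$, and $W_\eps$ is Lipschitz continuous. If $\rho_0$ is Lipschitz continuous, then $\rho_\eps$ is locally Lipschitz continuous. If $\eps_k\to0$ and $W_{\eps_k}$ converges in $L^1_\loc([0,\infty)\times\R)$, then its limit is the entropy solution of \eqref{eq:local}.
\end{theorem}

\section{Proof of the Ole\u{\i}nik estimates}\label{sec:proof}

The estimates are invariant under $(t,x)\mapsto(t/\eps,x/\eps)$, so we take $\eps=1$ and drop the index. The measure $\mu:=-\gamma'\ge0$ on $(0,\infty)$ has mass $\gamma(0)$, and $\int s\dd\mu=1$. We identify it with its density when it has one. Let $j:=\rho V(W)$, and define $U$ by $\px U=\rho$, $\pt U=-j$ and $U(0,0)=0$. Then
\begin{equation}\label{eq:basic}
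\begin{gathered}
W(t,x)=\int\big(U(t,x+s)-U(t,x)\big)\dd\mu(s),\\
q:=-\px W=\gamma(0)\rho-R,\qquad R(t,x):=\int\rho(t,x+s)\dd\mu(s).
\end{gathered}
\end{equation}
A dot denotes the derivative along the characteristics $\dot X=V(W(t,X))$. Along almost every characteristic, and along all of them for Lipschitz data,
\begin{equation}\label{eq:ode}
\dot\rho=-|V'(W)|\,\rho\,q .
\end{equation}
The next lemma is a variant of \cite[Lemma 3.1]{source}.

\begin{lemma}[Approximation]\label{l:approx}
Let $\rho_{0,n}\in L^\infty(\R;I)$ converge weakly-$*$ to $\rho_0$. Then $U_n\to U$ and $W_n\to W$ locally uniformly.
\end{lemma}

\begin{proof}
The $U_n$ are equi-Lipschitz, so a subsequence converges locally uniformly. By \eqref{eq:basic}, so do the $W_n$. We can therefore pass to the limit in the weak formulation, and uniqueness identifies the limit.
\end{proof}

In the rest of this section we may thus assume that $\rho_0$ is Lipschitz continuous and periodic. Then $U$ is $C^1$, and translation by a period changes it by a constant. We extend $V$ to a $C^1$ function that is affine on each side of $I$. This preserves \eqref{ass:V} and \eqref{ass:conc} on all of $\R$. Positive constants $c,C$ depend only on $V,\gamma,I$ and may change from line to line.

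\subsection{The exponential kernel}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Set $\nu:=-V'$ and $G(\xi):=\xi(1+a\xi)\nu(\xi)$. For $\xi\ge0$ we have $G'=\nu-\xi V''-a\xi f''\ge0$. Define $\zeta$ and $\Psi$ by
\[
\zeta(\xi):=\int_0^\xi\frac{\mathrm d r}{1+ar},\qquad\Psi(\zeta(\xi)):=\int_0^\xi r\nu(r)\dd r .
\]
Then $\Psi'(\zeta(\xi))=G(\xi)$, so $\Psi$ is convex and nondecreasing. Here $q=\rho-W$, and integration by parts gives
\[
N:=-\dot W=\int_0^\infty e^{-s}\big(W\nu(W)q\big)(x+s)\dd s=\int_0^\infty e^{-s}\big[\Psi(\zeta(W(x)))-\Psi(\zeta(W(x+s)))\big]\dd s .
\]
Let $Q:=q/(1+aW)=-\px\zeta(W)$. At a positive maximum of $Q(t,\cdot)$, the bracket is at most $G(W)Qs$, so $N\le G(W)Q$. By \eqref{eq:ode}, $\dot q=-\nu q^2-GQ+N$. At such a maximum we therefore have
\[
(1+aW)\dot Q=\dot q+aQN\le-\nu q^2+aGQ^2=-\nu(1+aW)Q^2 .
\]
Thus $\dot Q\le-\kappa Q^2$ there, and comparison gives $Q\le1/(\kappa t)$.
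\end{proof}

\subsection{From approximate convexity to the Ole\u{\i}nik estimate}

From here to the end of the section, the hypotheses of Theorem \ref{th:main} are in force. The key estimate, proved in Sections \ref{ss:conc} and \ref{ss:gen}, is the following.

\begin{proposition}[Approximate convexity]\label{pr:convex}
For all $t>0$, $x_1<x_2$ and $\lambda_1,\lambda_2\ge0$ with $\lambda_1+\lambda_2=1$,
\[
U(t,\lambda_1x_1+\lambda_2x_2)\le\lambda_1U(t,x_1)+\lambda_2U(t,x_2)+\frac Ct\big(1+(x_2-x_1)^2\big).
\]
\end{proposition}

On any interval of length $4$, the function $U(t,\cdot)$ is therefore within $C/t$ of its convex envelope, which is nondecreasing. Since $\mu\in\mathrm{BV}$, both $W$ and $R$ are linear functionals of $U$ that are bounded in the supremum norm. If $U(t,\cdot)$ were convex, $W$ would be nondecreasing and $W(x)\le R(x)\le\gamma(0)W(x+1)$ would hold. Hence
\begin{gather}
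V(W(t,x'))-V(W(t,x))\le C(1+x'-x)/t\qquad\text{for }x\le x',\label{eq:coarse}\\
W(t,x)-C/t\le R(t,x)\le\gamma(0)W(t,x+1)+C/t.\label{eq:WR}
\end{gather}

\begin{lemma}[$R$ is almost nondecreasing along characteristics]\label{l:R}
Let $t_1<t_2\le2t_1$ and $\lambda\ge1/t_1$. If $W\le\lambda$ on $[t_1,t_2]$ along a characteristic $X$, then
\[
R(t_1,X(t_1))-R(t_2,X(t_2))\le C\big(1+\lambda(t_2-t_1)\big)/t_1 .
\]
\end{lemma}

\begin{proof}
By subdividing, we may assume $t_2-t_1\le c/\lambda$ with $c$ small. Put $U_i(s):=U(t_i,X(t_i)+s)-U(t_i,X(t_i))$. The characteristic through $(t_1,X(t_1)+s)$ reaches a point $(t_2,X(t_2)+T(s))$, and conservation of mass gives $U_1=U_2\circ T$. By \eqref{eq:coarse} and Gronwall's lemma,
\[
T(s')-T(s)\le s'-s+e\quad\text{for }0\le s\le s'\le2,\qquad e:=C(t_2-t_1)/t_1\le1/4 .
\]
The same bound holds at intermediate times.

Let $h:=U_1(3/2)-U_1(1)$. Along the characteristic $Y$ through $(t_1,X(t_1)+1)$ we have $W\ge\gamma(3/4)h$. If $\gamma(3/4)h\ge2\lambda$, then $\dot Y-\dot X\le-ch$. Characteristics do not cross, so $h(t_2-t_1)\le C$. This also holds if $\gamma(3/4)h<2\lambda$. In both cases $eh\le C/t_1$.

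Let $0\le a<b\le1$ and $b':=\max\{a,b-e\}$. Approximate convexity gives $U_1(b)-U_1(b')\le2eh+C/t_1$. If $b'>a$, the interval $[T(a),T(b')]$ has length at most $b-a$ and right endpoint at most $b$. Approximate convexity of $U_2$ then yields
\[
U_1(b)-U_1(a)\le U_2(b)-U_2(a)+C/t_1 .
\]
Sum this over the intervals composing $\{\mu>\tau\}$ and integrate in $\tau>0$. The number of these intervals is integrable by the coarea formula, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We work along one characteristic. Suppose that $q(t_2)>2Q$, where $Q:=B/t_2$ and $B$ is large. Let $t_1\in[t_2/2,t_2)$ be minimal such that $q\ge Q$ on $[t_1,t_2]$. On this interval $\rho$ decreases and $\gamma(0)\rho\ge Q+R$. In particular, $W\le C\rho$ by \eqref{eq:WR}.

For $t\in[t_1,t_2]$, set $\Delta:=\rho(t)-\rho(t_2)$. By \eqref{eq:ode}, $\Delta\ge\kappa Q\int_t^{t_2}\rho$. Split $[t,t_2]$ into at most $1+\Delta/\rho(t_2)\le1+C\Delta/Q$ intervals, on each of which $\rho$ varies by at most a factor $2$. Apply Lemma \ref{l:R} on each of them with $\lambda=C\max\rho$. For $B$ large,
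\[
R(t)-R(t_2)\le\frac C{t_2}\Big(1+\frac\Delta Q\Big)\le Q+\frac{\gamma(0)\Delta}2,\qquad\text{so}\qquad q(t)>Q+\frac{\gamma(0)\Delta}2 .
\]
It follows that $t_1=t_2/2$. Moreover, $y:=Q+\gamma(0)\Delta$ satisfies $y\le\gamma(0)\rho$ and $y\le 2q$, so $\dot y\le-\kappa y^2/2$. Hence $Q=y(t_2)\le4/(\kappa t_2)$, which is false for large $B$.
\end{proof}

\subsection{Approximate convexity for concave velocities}\label{ss:conc}

We maximize a penalized three-point function. On short intervals the penalty is invariant under dilations, so that compression of the traffic does not affect it. It is also strictly concave in the middle point, which produces damping.

\begin{proof}[Proof of Proposition \ref{pr:convex} under \eqref{ass:conc}]
Since $\mu\in\mathrm{BV}$, we have $\mu\ge c$ on some interval $J\subset(0,1)$, of length $3\ell$ say. Fix $\chi\in C^2([0,\infty))$ with $\chi(H)=H^2/2$ on $[0,2]$, $0\le\chi'(H)\le H$, and $\chi'=0$ on $[3,\infty)$. Set
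\[
k(H):=K-\chi(H)\in[0,K],\qquad p(H):=H^2/2+k(H),
\]
where $K\ge5$ is an absolute constant fixed in Step 3. For $x=\lambda_1x_1+\lambda_2x_2$, $H=x_2-x_1\ge0$ and $m=A/t$, let
\[
Z:=U(t,x)-\sum\lambda_iU(t,x_i)-m\big(B+\lambda_1\lambda_2p(H)\big)-\omega t^2 .
\]
We choose $B$ and then $A$ so that $Z\le0$ for all $\omega>0$. This proves the proposition.

\step{1}{conditions at a maximum.}
On $\{Z>0\}$ we have $mB+m\lambda_1\lambda_2H^2/2+\omega t^2<\rho_{\max}\lambda_1\lambda_2H$, so $t$, $1/t$ and $H$ are bounded. By periodicity, a positive supremum is attained, with $x_1<x<x_2$. Fix a maximizer and omit $t$. Put $\alpha:=x-x_1$, $\beta:=x_2-x$ and $\vartheta:=\lambda_1\lambda_2p'(H)\le\min\{\alpha,\beta\}$. We write $\rho,W$ for the values at $x$, and $\rho_i,W_i$ for those at $x_i$. Differentiating in $x_1$, $x_2$ and $t$ gives
\[
\rho_1=\rho+m\lambda_2p',\qquad\rho_2=\rho-m\lambda_1p',\qquad\sum\lambda_i\rho_i\big(V(W_i)-V(W)\big)\ge-\frac{m^2}A(B+K+\alpha\beta).
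\]
Since $V$ is concave and $V'\le-\kappa$, we reach a contradiction for large $A$ once we prove
\begin{equation}\label{eq:goal}
Q:=\sum\lambda_i\rho_i(W_i-W)\ge c\,m^2(1+\alpha\beta).
\end{equation}

Let $P$ be the parabola with $P''=-m$ that agrees with $U$ at $x_1$ and $x_2$. Set $\Phi:=U-P$ and $d_0:=\Phi(x)-m\lambda_1\lambda_2k(H)>mB$. By maximality, every triple $y_1\le y\le y_2$ with $y=\sum\lambda_i'y_i$ satisfies
\begin{equation}\label{eq:triple}
\Phi(y)\le\sum\lambda_i'\Phi(y_i)+d_0+m\lambda_1'\lambda_2'k(y_2-y_1),
\end{equation}
with equality at $(x_1,x,x_2)$. The triples $(y,x,x_2)$, $(x_1,x,y)$ and $(x_1,y,x_2)$ show that
\[
\Phi\ge-Km\ \text{ on }\R,\qquad\Phi\le d_0+Km\ \text{ on }[x_1,x_2],\qquad|\Phi'(x)|\le Km/H .
\]
Since $U(x)\le U(x_2)$, we also have $\Phi(x)\le P(x_2)-P(x)\le P'(x)\beta$. For $B\ge2K$, this gives
\begin{equation}\label{eq:rhobeta}
\rho\beta\ge mB/2 .
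\end{equation}
Let $e(s):=\sum\lambda_i\Phi(x_i+s)-\Phi(x+s)+\Phi(x)\ge0$ be the gap in \eqref{eq:triple} for the translated triple. Put $E:=\int e\dd\mu$ and $w_i:=\int\Phi(x_i+s)\dd\mu\ge-Cm$. By \eqref{eq:basic},
\begin{equation}\label{eq:Q}
Q=\rho E+m\vartheta(mH+w_1-w_2).
\end{equation}

\step{2}{control of $w_2$.}
We claim that
\begin{equation}\label{eq:Q2}
Q\ge\begin{cases}\rho_2E+m^2\vartheta(H-C)&\text{if }\beta\ge1,\\ (\rho-2m)E+m^2(\vartheta H-C)&\text{if }\beta<1.\end{cases}
\end{equation}
This is clear if $H\le2$, because then $\vartheta=0$. Let $H>2$ and $s\in[0,1]$. If $\beta\ge1$, the triple $(x_1+s,x+s,x_2)$ has $\lambda_2\le\lambda_2'\le2\lambda_2$. Hence $\Phi(x+s)\le\lambda_1\Phi(x_1+s)+d_0+4Km\lambda_2$, and so $\lambda_2w_2\le E+Cm\lambda_2$. If $\beta<1$, then
\[
\Phi(x+s)\le(1-\beta)\Phi(x_2+s)+d_0+2Km .
\]
For $s\le\beta$ this follows from the bounds on $\Phi$, and for $s>\beta$ from the triple $(x_2,x+s,x_2+s)$. Since $\lambda_2-1+\beta\in[\beta/2,\beta]$, we obtain $\beta w_2\le2E+Cm$. In both cases \eqref{eq:Q} gives \eqref{eq:Q2}.

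For $H\ge3$ we have $\vartheta H=\alpha\beta$. Thus \eqref{eq:rhobeta} and \eqref{eq:Q2} prove \eqref{eq:goal} when $\alpha\beta\ge\Theta$, for a constant $\Theta\ge3$ independent of $A$ and $B$. From now on, $\alpha\beta<\Theta$.

\step{3}{we show that $E\ge cm$.}
Suppose first that $\alpha,\beta\ge\ell$, so that $H\le2\Theta/\ell$. Write $\Delta g(y):=g(y+\ell)+g(y-\ell)-2g(y)$. Moving only the middle point of the translated triple in \eqref{eq:triple} gives
\[
\Delta\Phi(x+s)\le2e(s)-2mk(H)\ell^2/H^2 .
\]
Next move only the right endpoint, to $x_1+s+h$ with $h\ge\alpha$, and divide \eqref{eq:triple} by $\lambda_2'=\alpha/h$. We find that $\Phi(x_1+s+h)+m(1-\alpha/h)k(h)$ lies above an affine function of $h$, with gap $e(s)/\lambda_2$ at $h=H$. Since $(1-\alpha/h)K$ is concave, the second derivative of $(1-\alpha/h)k(h)$ on $[H-\ell,H+\ell]$ is at most $C_\chi/H^2$, where $C_\chi$ depends only on $\chi$. The left endpoint is symmetric. Therefore
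\[
\lambda_i\Delta\Phi(x_i+s)\ge-2e(s)-\lambda_iC_\chi m\ell^2/H^2,\qquad i=1,2 .
\]
Fix $K$ so that $2k\ge C_\chi+1$. The three inequalities give
\[
e(s+\ell)+e(s-\ell)+4e(s)\ge m\ell^2/H^2 .
\]
Integrating over the middle third of $J$ yields $E\ge cm$.

Suppose now that the endpoint $x_i$ nearer to $x$ satisfies $|x_i-x|<\ell$. Then $\lambda_i\ge1/2$. Let $\bar\Phi$ be the convex envelope of $\Phi$ on $\R$. By \eqref{eq:triple}, $d:=\Phi-\bar\Phi$ takes values in $[0,d_0+Km]$. Hence
\begin{equation}\label{eq:overlap}
\begin{aligned}
E\ge O_i&:=\int\big[\lambda_id(x_i+s)+\Phi(x)-d(x+s)\big]\dd\mu\\
&\ge\frac{d_0}2\int\min\{\mu(y-x_i),\mu(y-x)\}\dd y-Cm\ge(cB-C)m .
\end{aligned}
\end{equation}
This is at least $m$ for large $B$.

\step{4}{conclusion.}
If $\beta\le\Theta/\ell$, then $\rho\ge cBm$ by \eqref{eq:rhobeta}, and $\rho_2\ge\rho-m\beta$. So \eqref{eq:Q2} and Step 3 give $Q\ge(cB-C)m^2$.

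If $\beta>\Theta/\ell$, then $\alpha<\ell$, and $\rho\ge m\beta\ge m$ because $\rho_2\ge0$. Since $-Km\le\bar\Phi\le0$ on $[x_1,x_2]$, we have $E-\lambda_2w_2\ge O_1-Cm$. By \eqref{eq:Q} and \eqref{eq:overlap},
\[
Q=\rho(E-\lambda_2w_2)+\lambda_2\rho_2w_2+m\vartheta(mH+w_1)\ge(cB-C)m\rho-Cm^2 .
\]
In both cases \eqref{eq:goal} holds for large $B$.
\end{proof}

\subsection{Approximate convexity for general velocities}\label{ss:gen}

If $V$ is not concave, the previous argument leaves an error that is quadratic in $W_i-W$. To control it, we also let the contact points move in time, which forces their fluxes to be close. We need two elementary facts. First, \eqref{ass:V} and the boundedness of $V''$ give $\eps_0>0$ such that
\begin{equation}\label{eq:conc}
\partial_\xi^2\big(\xi V(\xi+w)\big)\le-\kappa/2\qquad\text{for }\xi\ge0,\ w\ge-\eps_0 .
\end{equation}
Indeed, the left-hand side equals $f''(\xi+w)-wV''(\xi+w)$, and it is at most $-2\kappa$ where $V''\le0$. The second fact concerns $\Gamma(s):=\int_s^\infty\gamma$.

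\begin{lemma}[Quantitative convexity of $\Gamma$]\label{l:kernel}
Under \eqref{ass:D}, for all $a,b,k\ge0$,
\[
k\big(\Gamma(a)-\Gamma(b)\big)+\gamma(b)(a-b)\ge-C(k-1)^2\gamma(b).
\]
\end{lemma}

\begin{proof}
We may assume $b<1$. Since $e^{s/D}\gamma(s)$ is nonincreasing, the left-hand side is at least $\gamma(b)\int_0^{a-b}(1-ke^{-s/D})\dd s$. For $k\ge1/2$, the integral is at least $-D(k-1-\log k)\ge-D(k-1)^2$. For $k<1/2$, it is at least $-1$, because $a-b\ge-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:convex} under \eqref{ass:D}]
Let $\Lambda$ be large and $\omega>0$. Constants do not depend on either. Extend $U$ to $t<0$ by $U(t,x):=2U(0,x)-U(-t,x)$. The extension is $C^1$ with bounded gradient, which we still denote by $(-j,\rho)$.

\step{1}{the penalized function.}
Let $\pi$ be a probability measure on $\R^2$ with finite second moments. Write $z=(t,x)$, and let $\av\cdot$ and $\|\cdot\|$ denote the mean and the $L^2$ norm with respect to $\pi$. Set
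\[
\bar t:=\av t,\quad\bar x:=\av x,\quad\sigma_t:=\|t-\bar t\|,\quad\sigma_x:=\|x-\bar x\|,\quad\varsigma:=\sqrt{1+\sigma_x^2}.
\]
For $\bar t>0$ and $n\in[0,\Lambda^3]$, define $m:=\Lambda/\bar t$ and
\[
N:=\Lambda^7+\varsigma+\Lambda\sigma_t-\Lambda^3n,\qquad Z(\pi,n):=U(\bar t,\bar x-n^2)-\av U-\frac m2N^2-\omega\bar t^{\,2}.
\]
Note that $N\ge\Lambda^7/2+\varsigma+\Lambda\sigma_t$. It suffices to prove $Z\le0$ for all $\omega$, since we can then take $n=0$ and a two-point measure at a fixed time.

Suppose that $\sup Z>0$, and put $\delta:=mN$. As $U(\bar t,\cdot)$ is nondecreasing, on $\{Z>0\}$ we have
\begin{equation}\label{eq:coerc}
\delta N/2+\omega\bar t^{\,2}<C(\sigma_x+\sigma_t)\le CN,\qquad\text{so}\qquad\delta\le C,\quad\omega\bar t\le C\delta/\Lambda .
\end{equation}
Thus $\bar t$, $1/\bar t$ and $N$ are bounded, and by periodicity we may keep $\bar x$ bounded. Under weak convergence with bounded second moments, $\bar t$, $\bar x$ and $\av U$ are continuous, while $\sigma_t$ and $\sigma_x$ are lower semicontinuous. Hence there is a maximizer $(\pi,n)$. We put $M:=\delta/\varsigma$ and mark with a star the values at $z_*=(\bar t,x_*):=(\bar t,\bar x-n^2)$.

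\step{2}{first-order conditions.}
Push $\pi$ forward by small bounded displacements. Displacements in $x$ give, on $\supp\pi$,
\begin{equation}\label{eq:r}
r(z):=\rho(z)-\rho_*=-M(x-\bar x),\qquad\text{so}\qquad\av r=0,\quad\|r\|=M\sigma_x\le\delta .
\end{equation}
A translation in $t$ gives $\av j-j_*=2\omega\bar t-\delta^2/(2\Lambda)$. Therefore
\begin{equation}\label{eq:F}
F:=\av j-j_*\ge-\delta^2/(2\Lambda),\qquad|F|\le C\delta .
\end{equation}
Displacements in $t$ with mean zero give
\begin{equation}\label{eq:j}
\|j-\av j\|\le\Lambda\delta,\qquad\text{with equality if }\sigma_t>0 .
\end{equation}
More precisely, if $\sigma_t>0$, then $j-\av j=\Lambda\delta(t-\bar t)/\sigma_t$, so $|t-\bar t|\le C\bar t/\Lambda^3$ on $\supp\pi$. Together with \eqref{eq:r}, this shows that $\supp\pi$ is a compact subset of $\{t>0\}$. We will contradict \eqref{eq:F} by proving $F\le-c\delta^2$.

\step{3}{finite displacements.}
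Define
\[
\varphi_z(s):=U(t,x+s)-U(t,x)-\rho(z)s+Ms^2/2,\qquad\varphi_*:=\varphi_{z_*}.
\]
Move each $z$ in the $x$ direction by a bounded random amount $s$, whose law may depend on $z$. Let $\E$ be the joint expectation in $(z,s)$, and let $\bar s:=\E s$. The penalty $mN^2/2$ is concave in $\sigma_x^2$, with derivative $M/2$ at the maximizer. It thus increases by at most $\frac M2\big(2\E[(x-\bar x)s]+\E s^2-\bar s^2\big)$. Maximality and \eqref{eq:r} give
\begin{equation}\label{eq:shift}
\varphi_*(\bar s)\le\E\varphi_z(s).
\end{equation}
Moving a vanishing fraction of the mass, and using $\varphi_*(\bar s)=o(\bar s)$, we see that $\varphi_z\ge0$ on $\R$ for all $z\in\supp\pi$.

If $\sigma_t>0$, then $\Lambda\delta\le\|j\|\le C(\rho_*+\delta)$, so $\rho_*\ge c\Lambda\delta$.

If $\sigma_t=0$, let $\bar x+\beta$ be the rightmost point of $\supp\pi$. Let $P$ be a parabola with $P'(\xi)=\rho_*-M(\xi-\bar x)$, and put $\Phi:=U(\bar t,\cdot)-P$. Then $\varphi_z(s)=\Phi(x+s)-\Phi(x)$ for $z\in\supp\pi$. We can therefore normalize $P$ so that $\Phi\ge0$ on $\R$ and $\Phi=0$ on $\supp\pi$. Since $Z>0$ and $\av U=P(\bar x)-M\sigma_x^2/2$,
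\begin{equation}\label{eq:defect}
\Phi(x_*)\ge U(z_*)-P(\bar x)>\delta(N-\varsigma)/2\ge\Lambda^7\delta/4 .
\end{equation}
On the other hand, $U(z_*)\le U(\bar t,\bar x+\beta)\le P(\bar x)+\rho_*\beta$. Also $M\beta\le\rho_*$, by \eqref{eq:r} and $\rho\ge0$.

In both cases $\rho_*>0$, and $\theta:=\delta/\rho_*$ satisfies
\begin{equation}\label{eq:theta}
\theta\le C/\Lambda\ \text{ if }\sigma_t>0;\qquad\theta\le4\beta\Lambda^{-7}\ \text{ and }\ \theta^2\le4\varsigma\Lambda^{-7}\ \text{ if }\sigma_t=0 .
\end{equation}
Moreover $M\le C/\Lambda$, by \eqref{eq:theta} if $\sigma_t>0$ and by \eqref{eq:coerc} if $\sigma_t=0$. Finally, $\partial_nZ=\Lambda^3\delta-2n\rho_*$, so
\begin{equation}\label{eq:n}
0<n\le\Lambda^3\theta/2,\qquad\text{with equality if }\theta<2 .
\end{equation}

\step{4}{a convex majorant of $\varphi_*$.}
Call the maximizer \emph{wide} if $\sigma_t=0$ and $\beta\ge1$. In that case set $\eta:=0$. Otherwise $\theta\le C/\Lambda$, and we set $\eta:=\Lambda^{-3}n^2=\Lambda^3\theta^2/4$. Let $L_z:=1$ if $\sigma_t>0$, and $L_z:=\bar x+\beta+1-x$ if $\sigma_t=0$. We claim that, with $p_*:=C(\Lambda^{-3}+\theta)\rho_*$,
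\begin{equation}\label{eq:shift2}
\varphi_*(\bar s+h)\le\E\varphi_z(s)+p_*h\qquad\text{if }0\le s\le L_z,\quad0\le h\le\eta,\quad\bar s+h\le1 .
\end{equation}
In the wide case this is \eqref{eq:shift}. Otherwise, in addition to the displacement, replace $n$ by $n':=\sqrt{n^2-h}$. We have $n-n'\le(1+2\Lambda^{-3})h/(2n)\le1$ and $|x+s-\bar x|\le|x-\bar x|+2$. So the new value of $N$ is at most $N+2+\Lambda^3$. By \eqref{eq:n}, the change of $n$ adds to the penalty at most
\[
m(N+2+\Lambda^3)\Lambda^3(n-n')\le(1+C\Lambda^{-3})\rho_*h .
\]
Since also $\frac M2\big((\bar s+h)^2-\bar s^2\big)\le Mh\le\theta\rho_*h$, the claim follows.

Let $\psi_z$ be the convex envelope of $\varphi_z$ on $[0,L_z]$. It is nondecreasing and vanishes at $0$. For $p>0$, let $S_z(p)$ be the length of $\{s\in(0,L_z):\psi_z'(s)<p\}$, so that $\psi_z(s)=\int_0^\infty(s-S_z(p))^+\dd p$. Define
\[
S_*(p):=\av{S_z(p)}+\eta\mathds 1_{p>p_*},\qquad\psi_*(s):=\int_0^\infty(s-S_*(p))^+\dd p .
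\]
We claim that $\varphi_*\le\psi_*$ on $[0,1]$. The function $S_*$ is nondecreasing, and is at least $1$ for large $p$. Hence any $s\in[0,1]$ is a convex combination of $S_*(p_0-)$ and $S_*(p_0+)$ for some $p_0\ge0$, where left limits at $0$ are taken to be $0$. Let $s_z$ and $h$ be the same combination of the one-sided limits of $S_z$ and of $\eta\mathds 1_{p>p_*}$. Then $s=\av{s_z}+h$. The numbers $s_z-S_z(p)$ and $h-\eta\mathds 1_{p>p_*}$ are nonnegative for $p<p_0$ and nonpositive for $p>p_0$. Thus $\psi_*(s)=\av{\psi_z(s_z)}+p_*h$. Now write $s_z$ as a mean of the nearest points on either side where $\psi_z=\varphi_z$, and apply \eqref{eq:shift2}. This proves the claim.

Let $c_1:=\frac12\int s^2\dd\mu$. By \eqref{eq:basic}, $W(z)=\rho(z)-c_1M+\int\varphi_z\dd\mu$, and the same holds at $z_*$. Since $\int(s-S)^+\dd\mu=\Gamma(S)$, we can write
\[
v(z):=W(z)-W_*-r(z)=\int(\varphi_z-\varphi_*)\dd\mu=y(z)+g(z),
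\]
where
\[
y(z):=\int_0^\infty\big(\Gamma(S_z(p))-\Gamma(S_*(p))\big)\dd p,\qquad g(z):=\int(\varphi_z-\psi_z)\dd\mu+\int(\psi_*-\varphi_*)\dd\mu\ge0 .
\]

\step{5}{lower bounds on the dissipation.}
We claim that
\begin{equation}\label{eq:diss}
\av{\rho v^2}\ge c\Lambda^2\delta^2\ \text{ if }\sigma_t>0;\qquad\|r\|^2+\av{\rho g}\ge c\delta^2\ \text{ if }\sigma_t=0 .
\end{equation}
The first bound follows from \eqref{eq:r}, \eqref{eq:j} and $|j-j_*|\le C(|r|+\rho|v|)$. The second follows from \eqref{eq:r} if $\sigma_x\ge1/8$.

Let $\sigma_t=0$ and $\sigma_x<1/8$. By \eqref{eq:theta} and \eqref{eq:n}, $\theta$ is small and $n^2\le1/4$. Since $\Phi\ge0$ vanishes at $x$ and at $\bar x+\beta$, the number $x+S_z(p)$ does not depend on $z\in\supp\pi$. As $\eta\le n^2$, we get $x_*+S_*(p)\le x+S_z(p)$. Hence $\psi_*(\xi-x_*)\ge\psi_z(\xi-x)$ for $\xi\in[x,x+1]\cap[x_*,x_*+1]$. For these $\xi$, \eqref{eq:defect} gives
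\[
(\varphi_z-\psi_z)(\xi-x)+(\psi_*-\varphi_*)(\xi-x_*)\ge\varphi_z(\xi-x)-\varphi_*(\xi-x_*)=\Phi(x_*)-Mn^2(\xi-x_*)\ge\delta .
\]
By \eqref{ass:D}, $\mu\ge c$ on $(0,3/4)$. Thus $g\ge c\delta$ on $\{|x-\bar x|\le1/4\}$. This set has $\pi$-measure at least $3/4$, and on it $\rho\ge\rho_*-\delta\ge\delta$. This proves \eqref{eq:diss}.

\step{6}{conclusion.}
Suppose that $\int\varphi_*\dd\mu\le0$. Using $V'\le-\kappa$, and then \eqref{eq:conc} with $w=-c_1M$, we obtain
\begin{equation}\label{eq:jensen}
F\le-\frac\kappa4\|r\|^2-\kappa\Big\langle\rho\int\varphi_z\dd\mu\Big\rangle+\kappa\rho_*\int\varphi_*\dd\mu=-\frac\kappa4\|r\|^2-\kappa\av{\rho v}.
\end{equation}
In the wide case $S_*\ge\beta\ge1$, so $\psi_*=0$ on $[0,1]$ and $y\ge0$. Then \eqref{eq:jensen} applies, and \eqref{eq:diss} gives $F\le-c\delta^2$.

Assume now that the maximizer is not wide. By \eqref{eq:F} and \eqref{eq:jensen}, $\int\varphi_*\dd\mu\ge-\theta\delta/\kappa$. Hence $W_*-\rho_*\ge-C/\Lambda\ge-\eps_0$, and \eqref{eq:conc} gives $\av{\rho V(W_*+r)}-j_*\le-\frac\kappa4\|r\|^2$. Therefore
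\[
F\le-\frac\kappa4\|r\|^2-\rho_*|V'(W_*)|\av{k_0v},\qquad k_0:=\frac\rho{\rho_*}\int_0^1\frac{V'(W_*+r+\tau v)}{V'(W_*)}\dd\tau .
\]
Put $k:=k_0\big(1-v/(4\rho_{\max})\big)$. Since $|v|\le2\rho_{\max}$, we have $k\ge k_0/2\ge c\rho/\rho_*$. Moreover,
\[
\av{k_0v}=\av{ky}+\av{kg}+\av{k_0v^2}/(4\rho_{\max}).
\]
The identity $j-j_*=rV(W)+\rho_*\big(V(W)-V(W_*)\big)$ and \eqref{eq:r}--\eqref{eq:j} give $\|v\|\le C\Lambda\theta$. As $|k-1|\le C(|r|/\rho_*+|v|)$, it follows that $\|k-1\|\le C\Lambda\theta$. Now apply Lemma \ref{l:kernel} with $a=S_z(p)$ and $b=S_*(p)$. Since $\eta=\Lambda^3\theta^2/4$, for large $\Lambda$ we find
\[
\av{ky}\ge\int_0^\infty\gamma(S_*(p))\big(\eta\mathds 1_{p>p_*}-C\Lambda^2\theta^2\big)\dd p\ge-Cp_*\Lambda^2\theta^2 .
\]
Altogether,
\[
F\le-c\big(\|r\|^2+\av{\rho g}+\av{\rho v^2}\big)+C(\Lambda^{-1}+\Lambda^2\theta)\delta^2 .
\]
By \eqref{eq:theta}, the last term is at most $C\Lambda\delta^2$ if $\sigma_t>0$, and at most $C\delta^2/\Lambda$ if $\sigma_t=0$. So \eqref{eq:diss} again gives $F\le-c\delta^2$. For large $\Lambda$ this contradicts \eqref{eq:F}.
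\end{proof}

\section{Proof of the convergence in the singular limit}\label{sec:limit}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
The primitives $U_\eps$ are equi-Lipschitz, so along a subsequence they converge locally uniformly to some $U$. For every $t$, both $\rho_\eps(t,\cdot)$ and $W_\eps(t,\cdot)$ then converge weakly-$*$ to $\rho(t,\cdot):=\px U(t,\cdot)$. By \eqref{eq:ol} and Helly's theorem, $W_\eps(t,\cdot)$ converges in $L^1_\loc(\R)$ for every $t>0$. By Theorem \ref{th:wp}, $\rho$ is the entropy solution, so the whole family converges.

In the setting of Theorem \ref{th:main}, combining \eqref{eq:ol}, \eqref{eq:basic}, \eqref{eq:WR} and Lemma \ref{l:approx} gives
\[
\rho_\eps(t,x)\le W_\eps(t,x+\eps)+C\eps/t\qquad\text{for a.e. }x .
\]
For the exponential kernel, $\rho_\eps=W_\eps-\eps\px W_\eps\le W_\eps+C\eps/t$. In both cases $(\rho_\eps-\rho)^+(t,\cdot)\to0$ in $L^1_\loc(\R)$. Together with weak convergence, this implies strong convergence.
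\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

We again rescale to $\eps=1$ whenever $\eps$ is fixed.

\begin{proof}[Proof of Proposition \ref{pr:nec}]
By the first paragraph of the previous proof, the entropy solution of the Riemann problem satisfies $\px\rho\ge-C/t$. It is therefore a nonincreasing, $C$-Lipschitz function of $x/t$, and $f'(\rho)=x/t$ at almost every point where $\px\rho\ne0$. Hence $\xi_2-\xi_1\le C\big(f'(\xi_1)-f'(\xi_2)\big)$ for $\xi_1<\xi_2$ in $I$, that is, $f''\le-1/C$.

Since $(\xi^2V')'=\xi f''$, it follows that $V'<0$ on $I$, unless $\rho_{\min}>0$ and $V'(\rho_{\min})=0$. Suppose the latter, and let $X$ be the characteristic starting from the origin. The kernel only looks ahead, so $\rho=\rho_{\min}$ to the right of $X$. Thus $V'(W(t,x))\to0$ as $x\to X(t)$, and \eqref{eq:ode} gives $\rho(t,X(t)-)=\rho_{\max}$. Then $q(t,X(t)-)=\gamma(0)(\rho_{\max}-\rho_{\min})$ for all $t$, which contradicts \eqref{eq:ol}.
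\end{proof}

\begin{proof}[Proof of Theorem \ref{th:jump}]
We may assume $t_2-t_1\le1$. Let $a:=\mu(\{s_0\})>0$, and choose $c>0$ so small that
\[
\rho':=e^{c\|V'\|_{L^\infty}}\Big(\rho_{\max}-\frac{a\rho_{\max}-c}{\gamma(0)}\Big)<\rho_{\max}.
\]
Let $\rho$ be the solution with a Riemann datum taking two distinct values in $(\rho',\rho_{\max}]$, and fix $\tau\in(t_1,t_2)$. Lemma \ref{l:approx}, applied to translates, shows that $W(\tau,\cdot)$ has different limits at $\pm\infty$. So there is a characteristic $X$ with $V(W(\tau,X(\tau)))\ne V(W(\tau,X(\tau)-s_0))$. Consequently, the characteristics starting at time $t_1$ from some nondegenerate compact interval $J$ cross the curve $X-s_0$ transversally during $(t_1,t_2)$.

Set the datum equal to $0$ on $(X(0),X(0)+w)$, and denote the new solution by $\rho^w$. It vanishes on an open strip between two characteristics. Let $\Sigma$ be this strip translated by $-s_0$. By Lemma \ref{l:approx}, the flows converge as $w\to0$. Hence, for small $w$, every characteristic of $\rho^w$ starting from $\{t_1\}\times J$ spends a positive time in $\Sigma$ before $t_2$.

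Suppose that $q^w\le c$ a.e. on $(t_1,t_2)\times\R$ for all small $w$. On $\Sigma$ we have $R^w\le(\gamma(0)-a)\rho_{\max}$, so $\gamma(0)\rho^w\le(\gamma(0)-a)\rho_{\max}+c$ a.e. there. Integrating \eqref{eq:ode} backwards gives $\rho^w(t_1,\cdot)\le\rho'$ a.e. on $J$. Letting $w\to0$, we obtain $\rho(t_1,\cdot)\le\rho'$ a.e. on $J$. This contradicts the maximum principle.
\end{proof}

\section{Open problems}\label{sec:open}

For the exponential kernel, and for the kernels of Theorem \ref{th:main} satisfying \eqref{ass:D}, the velocities for which \eqref{eq:ol} holds are now characterized. We do not obtain a characterization for all kernels. In particular, the following cases remain open:
\begin{enumerate}
\item nonconcave velocities combined with kernels that violate \eqref{ass:D}, for which Lemma \ref{l:kernel} is not available;
\item kernels with unbounded support other than the exponential, and continuous kernels whose derivative is not of bounded variation.
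\end{enumerate}

\end{document}
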